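\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\cl}{\operatorname{cl}}

\begin{document}

\title[The Least Number of Orthogonal Geodesic Chords]{The Least Number of Orthogonal Geodesic Chords and a Theorem of Riede and Hayashi}
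\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed connected $k$-dimensional submanifold $\Sigma$ of Euclidean space has at least $k+\cl(\Sigma)$ orthogonal geodesic chords, where $\cl$ is the mod $2$ cup-length. This improves the bound $k+1$ of Riede and Hayashi. We then find the optimal bound. The least number of such chords over all embeddings of a manifold is one more than the Lusternik-Schnirelmann category of its space of unordered pairs of distinct points. The only possible exceptions are certain odd-dimensional, non-simply connected mod $2$ homology spheres, for which we find the number to within one. In particular, every closed connected $k$-manifold has an embedding with at most $2k$ orthogonal geodesic chords.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{S:intro}
%%%%%%%%%%%%%%%%%

One of the earliest applications of topology to the calculus of variations was to count the segments which meet a given submanifold of $\R^n$ at right angles at both ends. Such segments are known as \emph{orthogonal geodesic chords}, double normals or diameters. Lusternik and Schnirelmann \cite{LS} found $n$ of them for the boundary of any smooth convex body in $\R^n$ (see also Kuiper \cite{Kuiper}). The work of Riede \cite{Riede} and Hayashi \cite{Hayashi} removed the assumptions on convexity and codimension.

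\begin{theorem}[Riede-Hayashi]
\label{T:RH}
A closed submanifold of $\R^n$ of dimension $k$ has no fewer than $k+1$ orthogonal geodesic chords.
\end{theorem}

In \cite{Li}, Li simplified the proof of Theorem \ref{T:RH} by means of the \emph{chord shortening flow}, which is the negative gradient flow of the length on the finite dimensional space of chords. Ellipsoids show that the number $k+1$ cannot be raised for spheres. For other manifolds, much larger bounds are known when all the chords are non-degenerate. The first of these is due to Takens and White \cite{TW}, and the following one to Pushkar' \cite{Pushkar} (see also Duzhin \cite{Duzhin}).

\begin{theorem}[Pushkar']
\label{T:Pushkar}
Let $b$ be the sum of the mod $2$ Betti numbers of a closed $k$-manifold $M$. A generic immersion of $M$ in Euclidean space has at least $\frac12(b^2+(k-1)b)$ orthogonal geodesic chords.
\end{theorem}

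For an orientable surface of genus $g$, Theorem \ref{T:Pushkar} gives $2g^2+5g+3$ chords in the generic case, while Theorem \ref{T:RH} gives three in general. In this paper we ask how many chords the topology forces when no genericity is assumed. For a closed connected smooth manifold $M$, we let $\nu(M)$ be the least number of orthogonal geodesic chords among all smooth embeddings of $M$ into Euclidean spaces of any dimension.

Our first result is a lower bound. Let $\cl(M)$ be the largest number of positive degree cohomology classes of $M$, with coefficients in local systems of $\Z_2$-vector spaces, whose cup product is non-zero. It is at least the usual mod $2$ cup-length, so $1\le \cl(M)\le k$.

\begin{theorem}
\label{T:lower}
A closed connected submanifold $\Sigma\subset\R^n$ of dimension $k\ge1$ has at least $k+\cl(\Sigma)$ orthogonal geodesic chords. If $k\ge2$ and there are only $k+1$ of them, then $\pi_1(\Sigma)$ is finite of odd order, and both $\Sigma$ and its universal cover are mod $2$ homology spheres.
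\end{theorem}

Our main result identifies the best possible bound. Let $B(M)$ be the space of unordered pairs of distinct points of $M$. We normalize the Lusternik-Schnirelmann category so that a point has category $0$.

\begin{theorem}
\label{T:main}
Let $M$ be a closed connected smooth manifold of dimension $k\ge1$. Then
\begin{equation}
\label{E:main}
\nu(M)=\cat B(M)+1,
\end{equation}
except possibly when all of the following hold:
\begin{itemize}
\item[(1)] $k\ge5$ is odd and $\cat B(M)=k$;
\item[(2)] $\pi_1(M)$ is a non-trivial finite group of odd order;
\item[(3)] $M$ and its universal cover are mod $2$ homology spheres.
\end{itemize}
In that case $\nu(M)$ is $k+1$ or $k+2$.
\end{theorem}

Thus (\ref{E:main}) holds in every even dimension, for every simply connected manifold, and for every manifold which is not a mod $2$ homology sphere. The right hand side can often be computed. We call $M$ \emph{essential over a field $\F$} if it is $\F$-orientable and its fundamental class has non-zero image in $H_k(\pi_1(M);\F)$. Aspherical manifolds, real projective spaces and lens spaces are each essential over some field.

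\begin{corollary}
\label{C:values}
Every closed connected $k$-manifold satisfies $\nu(M)\le 2k$. Moreover:
\begin{itemize}
\item[(a)] $\nu(M)=2k$ if $M$ is essential over some field. In particular, $\nu(M)=4$ for every closed connected surface other than $S^2$.
\item[(b)] $\nu(M)=k+1$ if $M$ is homeomorphic to $S^k$.
\item[(c)] $\nu(S^a\times S^b)=a+b+2$ for all $a,b\ge1$.
\item[(d)] $\nu(\CP^m)=4m-1$ if $m\ge2$ is a power of $2$.
\item[(e)] If $M$ is an orientable $3$-manifold other than $S^3$, then $\nu(M)=5$ when $M$ is a connected sum of copies of $S^1\times S^2$, and $\nu(M)=6$ otherwise.
\end{itemize}
\end{corollary}

So Theorem \ref{T:lower} is sharp for surfaces, tori, real projective spaces and products of two spheres, but not for $\CP^2$.

The inequality $\nu(M)\ge\cat B(M)+1$ is standard. Theorem \ref{T:lower} comes from comparing $B(M)$ with the blow-up of $M\times M$ along the diagonal. The main work is the construction of embeddings, which has two steps. We first find a function on $B(M)$ with only $\cat B(M)+1$ singular points. This step follows the approach of Singhof \cite{Singhof}, who turned categorical covers of a closed manifold into covers by balls when the category is about half the dimension or more, and of Takens \cite{Takens}, who built functions from fillings by balls (see also Sadykov and Trunov \cite{ST}). We give a full proof because we need a boundary and a precise range of dimensions. In the second step we show that the singular points of any such function are the orthogonal geodesic chords of an embedding. To our knowledge this realization result is new, as are Theorems \ref{T:lower} and \ref{T:main}.

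\begin{remark}
We do not know whether any manifold satisfies (1)--(3), or whether (\ref{E:main}) can fail for one that does. Our embeddings have large codimension, and we do not determine the least number of chords in a given $\R^n$. Like \cite{Li}, we treat only the flat metric, whereas Hayashi proved Theorem \ref{T:RH} for every complete metric on $\R^n$.
\end{remark}

The paper is arranged as follows. Section \ref{S:chords} describes the space of chords and recalls some facts about the category. Section \ref{S:lower} contains the lower bounds, including Theorem \ref{T:lower}. The two steps of the construction occupy Sections \ref{S:filling} and \ref{S:realization}. In Section \ref{S:least} we prove Theorem \ref{T:main} and Corollary \ref{C:values}.

\vspace{.3cm}

\noindent\textit{Notations.} The letter $M$ always stands for a closed connected $C^\infty$ manifold of dimension $k\ge1$, and $\Delta$ for the diagonal of $M\times M$. We fix an auxiliary embedding $M\subset\R^{n_0}$, give $M$ the induced metric, and write $d$ for its intrinsic distance. A subset of a space is \emph{null-homotopic} if its inclusion is homotopic to a constant.

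%%%%%%%%%%%%%%%%%
\section{The space of chords}
\label{S:chords}
%%%%%%%%%%%%%%%%%

In this section, we set up the variational problem and record the basic estimate (Lemma \ref{L:LS}).

\begin{definition}
Let $\iota:M\to\R^n$ be a smooth embedding. An \emph{orthogonal geodesic chord} is an unoriented segment from $\iota(x)$ to $\iota(y)$, with $x\ne y$, which is perpendicular to $\iota(M)$ at both end points.
\end{definition}

Put $F(M)=(M\times M)\setminus\Delta$, so that $B(M)$ is the quotient of $F(M)$ by $(x,y)\mapsto(y,x)$. The orthogonal geodesic chords are the critical points of the length $\ell(x,y)=|\iota(x)-\iota(y)|$ on $B(M)$, that is, the stationary points of the chord shortening flow.

Let $SM$ and $PM$ be the unit and the projectivized tangent bundles. For a small $\ep_0>0$, the map
\begin{equation}
\label{E:tube}
(v,s)\longmapsto\big(\exp(s\ep_0v),\exp(-s\ep_0v)\big)
\end{equation}
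is a diffeomorphism from $SM\times(0,1]$ onto $\{0<d\le2\ep_0\}$. We define
\[ \widetilde W_M=\{d\ge2\ep_0\}\subset F(M),\qquad W_M=\widetilde W_M/\Z_2 . \]
Then $W_M$ is a compact connected $2k$-manifold with boundary $PM$, and it is a deformation retract of $B(M)$.

Recall that $\cat Y$ is the least $c$ such that $Y$ is covered by $c+1$ null-homotopic open sets. It is a homotopy invariant. We use the following facts about a connected CW complex $Y$; see \cite{CLOT}, and also \cite{Berstein,DR} for the last one.
\begin{itemize}
\item[(C1)] If $Y$ is obtained from a point in $c$ stages, each of which attaches a family of cells to the previous stage, then $\cat Y\le c$. The category of a connected covering space of $Y$ is at most $\cat Y$.
\item[(C2)] If a product of $m$ classes of positive degree, with local coefficients, is non-zero, then $\cat Y\ge m$.
\item[(C3)] (Berstein-\v{S}varc) If a map $Y\to K(\Gamma,1)$ is non-zero on $H^j$ for some local coefficients, then $\cat Y\ge j$. Conversely, if $\cat Y=\dim Y=j$, then the classifying map $Y\to K(\pi_1(Y),1)$ has this property.
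\end{itemize}

\begin{lemma}
\label{L:LS}
We have $\nu(M)\ge\cat B(M)+1$ and $\cat B(M)\le2k-1$.
\end{lemma}

\begin{proof}
For any embedding, $1/\ell$ is a proper positive function on $B(M)$. By the Lusternik-Schnirelmann theorem it has at least $\cat B(M)+1$ critical points. Since $W_M$ is connected with non-empty boundary, it collapses to a complex of dimension at most $2k-1$, and (C1) applies.
\end{proof}

\begin{example}
\label{ex:ellipsoid}
The orthogonal geodesic chords of an ellipsoid in $\R^{k+1}$ with distinct semi-axes are its principal axes. Hence $\nu(S^k)\le k+1$ and $\cat B(S^k)\le k$.
\end{example}

%%%%%%%%%%%%%%%%%
\section{Lower bounds}
\label{S:lower}
%%%%%%%%%%%%%%%%%

In this section, we estimate $\cat B(M)$ from below. We write $\bar w_j$ for the dual Stiefel-Whitney classes of $M$, so that $\bar w_0=1$.

\begin{theorem}
\label{T:cup}
Let $x_1,\dots,x_m$ be positive degree cohomology classes of $M$ with coefficients in local systems of $\Z_2$-vector spaces. If $\bar w_j\,x_1\cdots x_m\ne0$, then $\cat B(M)+1\ge k+j+m$. In particular,
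\[ \cat B(M)+1\ge k+\cl(M). \]
\end{theorem}

The link between the classes $\bar w_j$ and the space $B(M)$ goes back to Wu \cite{Wu}. To gain the term $m$, we pass to the real blow-up $X$ of $M\times M$ along $\Delta$. Explicitly, let
\[ \mathcal N=\big(SM\times[-1,1]\big)\big/\big((v,s)\sim(-v,-s)\big), \]
which is the interval bundle of the tautological line bundle over $PM$. The map (\ref{E:tube}) is well defined on $\mathcal N$ and identifies $\partial\mathcal N$ with $\partial\widetilde W_M$. The union $X=\widetilde W_M\cup\mathcal N$ is a closed connected $2k$-manifold with a natural map to $M\times M$.

\begin{lemma}
\label{L:blowup}
We have $\cat X\le\cat B(M)+1$.
\end{lemma}

\begin{proof}
Let $U_0,\dots,U_c$ be null-homotopic open sets covering $W_M$. The preimage of $U_i$ in $\widetilde W_M$ is a disjoint union of two null-homotopic open sets $U_i^{\pm}$, which are exchanged by the involution. Put $O_i=\{v\in SM:(v,1)\in U_i^+\}$. The part of $\mathcal N$ over $U_i\cap\partial W_M$ is then $O_i\times[-1,1]$, and $O_i\times\{\pm1\}\subset U_i^\pm$.

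Choose disjoint open intervals $J_0,\dots,J_c\subset(0,1)$ and points $s_i\in J_i$. The $c+2$ open sets
\[ U_i^+\cup U_i^-\cup\Big(O_i\times\big([-1,1]\setminus\{s_i\}\big)\Big)\quad(0\le i\le c),\qquad\bigcup_{i=0}^c O_i\times J_i \]
cover $X$. The last union is disjoint because $|s|$ is well defined on $\mathcal N$. So each of these sets is a disjoint union of open pieces, each of which can be deformed along the intervals into some $U_i^\pm$. As $X$ is connected, all $c+2$ sets are null-homotopic.
\end{proof}

We also use Poincar\'e duality with local coefficients, in the manner of \cite{DKR}. For a local system $A$ of $\Z_2$-vector spaces with dual $A^*$, the cup product gives
\begin{equation}
\label{E:PD}
H^{k-i}(M;A^*)\cong H_{k-i}(M;A)^*\cong H^i(M;A)^* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:cup}]
Let $p:X\to M$ be the first component of $X\to M\times M$. Let $u\in H^1(X;\Z_2)$ be dual to the hypersurface $PM=\{s=0\}$. On $PM$, the map $p$ is the bundle projection and $u$ is the first Stiefel-Whitney class of the tautological line bundle. The relation $\sum_iw_i\,u^{k-i}=0$ on $PM$ shows that the fiber integral of $u^{k-1+j}$ is $\bar w_j$. Hence, for $z\in H^{k-j}(M;\Z_2)$,
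\[ \lan u^{k+j}p^*z,[X]\ran=\lan u^{k+j-1}p^*z,[PM]\ran=\lan\bar w_jz,[M]\ran . \]
By (\ref{E:PD}) there is a class $y$, with coefficients dual to those of $x_1\cdots x_m$, such that the right hand side equals $1$ for $z=x_1\cdots x_m\,y$. Therefore $u^{k+j}\,p^*x_1\cdots p^*x_m\ne0$, and the result follows from (C2) and Lemma \ref{L:blowup}.
\end{proof}

\begin{lemma}
\label{L:cl1}
Suppose that $k\ge2$ and $\cl(M)=1$. Then $\pi=\pi_1(M)$ is finite of odd order, and $M$ and its universal cover are mod $2$ homology spheres. If $k$ is even, then $\pi$ is trivial.
\end{lemma}

\begin{proof}
By (\ref{E:PD}), $H^i(M;A)=0$ for $0<i<k$ and every $\Z_2[\pi]$-module $A$. Take $i=1$ and let $A$ be the augmentation ideal. We find that $\Z_2[\pi]$ has an invariant element of augmentation $1$, so $\pi$ is finite of odd order. The choices $A=\Z_2$ and $A=\Z_2[\pi]$ give the second assertion. If $k$ is even, both manifolds have Euler characteristic $2$, so $|\pi|=1$.
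\end{proof}

Theorem \ref{T:lower} now follows from Lemma \ref{L:LS}, Theorem \ref{T:cup} and Lemma \ref{L:cl1}. We close the section with a bound which is not tied to the prime $2$.

\begin{proposition}
\label{P:essential}
If $M$ is essential over a field $\F$, then $\cat B(M)=2k-1$.
\end{proposition}

\begin{proof}
Let $\Gamma=\pi_1(M\times M)$, let $H\subset\Gamma$ be the diagonal subgroup, and let $f:M\times M\to K(\Gamma,1)$ be the classifying map. By the K\"unneth formula, $z=f_*[M\times M]$ is non-zero in $H_{2k}(\Gamma;\F)$. Projection to the first factor kills $z$ and is an isomorphism on $H$. So $z$ does not come from $H_{2k}(H;\F)=H_{2k}(\Gamma;\F[\Gamma/H])$.

Let $\beta\in H^1(\Gamma;A)$ be the class of the extension $0\to A\to\F[\Gamma/H]\to\F\to0$. By the long exact homology sequence, $\beta\cap z\ne0$ in $H_{2k-1}(\Gamma;A)$. Hence $f^*\alpha\cup f^*\beta\ne0$ for some $\alpha\in H^{2k-1}(\Gamma;A^*)$. The extension splits over $H$, so $f^*\beta$ vanishes on a tubular neighborhood of $\Delta$. It follows that $f^*\alpha$ does not vanish on $F(M)$. By (C1) and (C3), $\cat B(M)\ge\cat F(M)\ge2k-1$. The reverse inequality is in Lemma \ref{L:LS}.
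\end{proof}

%%%%%%%%%%%%%%%%%
\section{Filling by balls}
\label{S:filling}
%%%%%%%%%%%%%%%%%

In this section, we construct functions with as few singular points as the category allows. It is convenient to let these points be cone points.

\begin{definition}
\label{D:conical}
A continuous function $f$ on a compact smooth manifold $W$ is \emph{conical} if
\begin{itemize}
\item[(i)] $f$ is smooth with $df\ne0$ outside a finite set of interior points, called its \emph{singular points};
\item[(ii)] each singular point is the origin of a smooth chart in which $f(z)=f(0)+|z|\,g(z/|z|)$ for a smooth function $g$ on the unit sphere;
\item[(iii)] $f$ is constant on $\partial W$ and has positive outward derivative there.
\end{itemize}
\end{definition}

Note that $0$ is a regular value of $g$, by (i).

\begin{theorem}
\label{T:function}
Let $W$ be a compact connected smooth manifold of dimension $2k\ge4$ with non-empty connected boundary. Let $c$ be an integer with $\cat W\le c\le2k-1$. Assume that either
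\begin{itemize}
\item[(a)] $c\ge k+1$, or
\item[(b)] $c=k\ge3$ and $\pi_1(\partial W)\to\pi_1(W)$ is onto.
\end{itemize}
Then $W$ has a conical function with at most $c+1$ singular points.
\end{theorem}

We give $W$ the piecewise linear (PL) structure of a Whitehead triangulation. We use general position, regular neighborhoods and the $s$-cobordism theorem as in \cite{Hudson,RS}. A pair $(Y,Y')$ is \emph{$p$-connected} if every map of a compact polyhedral pair $(P,P')\to(Y,Y')$ with $\dim P\le p$ is homotopic rel $P'$ to a map into $Y'$.

\begin{definition}
A \emph{filling} of a PL $m$-manifold without boundary is a finite cover by closed subpolyhedra $Q_i$ with the following property. For each non-empty set $S$ of indices, $Q_S=\bigcap_{i\in S}Q_i$ is empty or a PL manifold of dimension $m-|S|+1$, and $\partial Q_S=\bigcup_{j\notin S}Q_{S\cup\{j\}}$.
\end{definition}

The sets $Q_{ij}=Q_i\cap Q_j$, $j\ne i$, form a filling of $\partial Q_i$. By induction on $m$, any union of members of a filling is therefore a PL $m$-manifold.

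Let $W$ and $c$ be as in Theorem \ref{T:function}. Let $V=W\cup(\partial W\times[0,\infty))$, and call the elements of $\{0,\dots,c,\infty\}$ \emph{colors}.

\begin{lemma}
\label{L:color}
There is a filling $\{Q_i\}$ of $V$, indexed by the colors, such that:
\begin{itemize}
\item[(i)] for $i\ne\infty$, $Q_i$ is compact and collapses to a non-empty polyhedron $K_i$ of dimension at most $k-2$ which is null-homotopic in $V$;
\item[(ii)] $Q_\infty$ is obtained from $\partial W\times[1,\infty)$ by adding $0$-handles in case (a), and $1$-handles in case (b);
\item[(iii)] $(Q_S,\partial Q_S)$ is $(k-1)$-connected when $|S|\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $r=1$ in case (a) and $r=2$ in case (b). Let $e=2k-r-c$, so that $0\le e\le k-2$. Cover $W$ by null-homotopic open sets $U_0,\dots,U_c$. Take a triangulation $T$ so fine that each vertex can be labelled by an index $a$ for which its closed star lies in $U_a$. Let $\Lambda(\sigma)$ be the set of labels of the vertices of a simplex $\sigma$. We give the barycenter of $\sigma$ the color
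\[ \varphi(\sigma)=\begin{cases}\max\{|\Lambda(\sigma)|-1,\ \dim\sigma-e\}&\text{if }\dim\sigma\le c+e,\\ \infty&\text{if }\dim\sigma>c+e.\end{cases} \]
Let $\widehat T$ be the union of the barycentric subdivision of $T$ and the cone over its boundary, and give the cone point $v$ the color $\infty$. We identify $V$ with $|\widehat T|\setminus\{v\}$. For a set $S$ of colors, let $K_S$ be the full subcomplex of $\widehat T$ on the vertices with colors in $S$.

Along a flag $\sigma_0<\dots<\sigma_{c+e}$ with $\dim\sigma_j=j$, the function $\varphi$ rises from $0$ to $c$ in steps of $0$ or $1$. So each $2k$-simplex of $\widehat T$ has exactly $r$ vertices of color $\infty$, and every finite color appears among its other $c+e+1$ vertices. It follows that, for finite colors $i\ne j$,
\[ \dim K_i\le e,\qquad\dim K_\infty\le r-1,\qquad\dim K_{ij}\le e+1,\qquad\dim K_{i\infty}\le e+r. \]
In particular $\dim K_S\le k$ when $|S|\le2$.

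Suppose that $\sigma<\tau$ have the same finite color $i$. Then $\dim\sigma-e<\dim\tau-e\le i$, so $|\Lambda(\sigma)|=i+1\ge|\Lambda(\tau)|$ and hence $\Lambda(\sigma)=\Lambda(\tau)$. Thus $\Lambda$ is constant on each component of $K_i$, and that component lies in $U_a$ for any $a\in\Lambda$. As $W$ is connected, $K_i$ is null-homotopic.

Let $Q_i$ be the union of the closed dual cells of the vertices of $\widehat T$ of color $i$, with $v$ removed. The coloring is a simplicial map from $\widehat T$ to a simplex, and the sets $Q_S$ are the preimages in $V$ of the dual cells of that simplex. Such preimages are manifolds with the dimensions and boundaries required of a filling \cite[\S5]{Cohen}. Since $Q_i$ is a derived neighborhood of $K_i$, we have (i). In case (a), $K_\infty$ is a finite set containing $v$. In case (b) it is a connected graph containing $v$, and we cancel the $0$-handles along a maximal tree. This gives (ii).

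A simplex of $Q_S$ is a chain of simplices of $\widehat T$, each carrying all the colors in $S$. It is the join of a simplex of $Q_S\cap K_S$ and a simplex of $\partial Q_S$, either of which may be empty. Hence $Q_S\setminus K_S$ deformation retracts to $\partial Q_S$. Also $\dim(Q_S\cap K_S)\le\dim K_S-|S|+1$. So $Q_S\cap K_S$ has codimension at least $k$ in $Q_S$ when $|S|\le2$, and (iii) follows by general position.
\end{proof}

We shall make $Q_i$ contractible by adding a cone over $K_i$. The next lemma lets us place this cone in the walls between the other pieces, where it does not affect their topology.

\begin{lemma}
\label{L:walls}
Let $Y$ be a PL $m$-manifold which is a finite union of PL $m$-submanifolds $R_j$, closed in $Y$ and with disjoint interiors. Suppose that the frontier $E_j$ of $R_j$ in $Y$ is an $(m-1)$-manifold with $E_j\cap\partial Y=\partial E_j$, and that $(R_j,E_j)$ is $p$-connected. Put $E=\bigcup_jE_j$. Let $Z\subset Y$ and $P^0\subset P$ be compact polyhedra with
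\[ \dim P\le p,\qquad 2p<m-1,\qquad p+\dim Z<m-1 . \]
Let $g:P\to Y$ be a map which restricts to a PL embedding of $P^0$ in $(E\cap\partial Y)\setminus Z$. Then $g$ is homotopic rel $P^0$ to a PL embedding in $E\setminus Z$ under which only $P^0$ is mapped to $\partial Y$.
\end{lemma}

\begin{proof}
By general position in $Y$, we may assume that $g$ is a PL embedding which misses $Z$ and has $g^{-1}(\partial Y)=P^0$. We treat the indices $j$ one after another, keeping these properties. Let $P_j=g^{-1}(R_j)$ and $P_j'=g^{-1}(E_j)$. Deform $g|_{P_j}$ rel $P_j'$ into $E_j$. By general position in the $(m-1)$-manifold $E_j$, deform it further rel $P_j'$ to a PL embedding in $E_j\setminus Z$ which sends $P_j\setminus P_j'$ to the interior of $E_j$. The rest of $P$ is mapped outside $R_j$, so the new map $g$ is again an embedding. Its image misses $R_j\setminus E_j$. This remains true at the later steps, because $E$ is disjoint from $R_j\setminus E_j$.
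\end{proof}

\begin{lemma}
\label{L:balls}
There is a filling $\{Q_i'\}$ of $V$, indexed by the colors, such that $Q_0',\dots,Q_c'$ are PL balls whose union is PL homeomorphic to $W$.
\end{lemma}

\begin{proof}
\emph{Step 1: the polyhedra to be added.} Start with the filling of Lemma \ref{L:color}. For each color $i$ we define a map $g_i:(P_i,P_i^0)\to(V,Q_i)$, with $\dim P_i\le k-1$ and $\dim P_i^0\le k-2$. For finite $i$, let $P_i$ be the cone over $P_i^0=K_i$, and let $g_i$ be a null-homotopy of the inclusion.

For $i=\infty$ in case (a), take one arc for each $0$-handle of $Q_\infty$, joining it to $\partial W\times[1,\infty)$. In case (b), $\pi_1(Q_\infty)$ is the free product of $\pi_1(\partial W)$ and a free group with one generator for each $1$-handle. After multiplying each generator by an element of $\pi_1(\partial W)$, we may assume that it is trivial in $\pi_1(V)$, and we take one $2$-disk bounding it. In both cases $P_\infty$ is the disjoint union of these cells and $P^0_\infty$ is its boundary.

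\emph{Step 2: moving them into the walls.} We deform the maps of pairs $g_i$, one at a time, to PL embeddings with disjoint images $L_i$ such that
\begin{equation}
\label{E:L}
L_i\cap Q_i=g_i(P_i^0),\qquad L_i\cap Q_j\subset\partial Q_j\quad\text{for all }j.
\end{equation}
Let $Z$ be the union of the images already constructed, so that $\dim Z\le k-1$. By Lemma \ref{L:color} (iii), we can deform $g_i|_{P_i^0}$ within $Q_i$ into $\partial Q_i$. Apply Lemma \ref{L:walls} to the pair $(P_i^0,\emptyset)$, with $Y=\partial Q_i$, $R_j=Q_{ij}$ and $p=k-2$. This embeds $P_i^0$ in $\bigcup_j\partial Q_{ij}\setminus Z$.

Next let $Y=\bigcup_{j\ne i}Q_j$, whose boundary is $\partial Q_i$. By (iii) again, $g_i$ can be deformed rel $P_i^0$ into $Y$. The frontier of $R_j=Q_j$ in $Y$ is $E_j=\bigcup_{l\ne i,j}Q_{jl}$. We have $\partial Q_j=E_j\cup Q_{ij}$ and $E_j\cap Q_{ij}=\partial Q_{ij}$. So $(Q_j,\partial Q_j)$ and $(\partial Q_j,E_j)$ are $(k-1)$-connected, and hence so is $(Q_j,E_j)$. Lemma \ref{L:walls} with $p=k-1$ now gives an embedding which misses $Z$ and satisfies (\ref{E:L}).

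\emph{Step 3: the new filling.} Triangulate $V$ with all the $Q_S$ and $L_i$ as subcomplexes. Let $N_i$ be the second derived neighborhood of $L_i$. These sets are disjoint. Put
\[ Q_i'=N_i\cup\overline{Q_i\setminus\textstyle\bigcup_jN_j}. \]
To see that this is a filling, it is enough to look near $\Phi=\partial N_i$. There is a bicollar $\Phi\times(-1,1)$ which meets $N_i$ in $\Phi\times(-1,0]$ and each $Q_S$ in $\Phi_S\times(-1,1)$, where $\Phi_S=\Phi\cap Q_S$. So the $\Phi_j$ form a filling of $\Phi$. In the bicollar, $Q_i'$ is the union of $\Phi\times(-1,0]$ and $\Phi_i\times[0,1)$. For non-empty $S$ with $i\notin S$, we have there
\[ Q_S'=\Phi_S\times[0,1),\qquad Q'_{S\cup\{i\}}=(\Phi_S\times\{0\})\cup(\Phi_{S\cup\{i\}}\times[0,1)). \]
These are manifolds with the required boundaries. The same description shows that $Q_i^+=Q_i\cup N_i$ is a manifold.

By (\ref{E:L}), $Q_i'$ is obtained from $Q_i^+$ by removing a regular neighborhood of a compact subpolyhedron of $\partial Q_i^+$. Up to isotopy, such a neighborhood is the part of a boundary collar lying over a codimension zero submanifold of the boundary. Hence $Q_i'$ is PL homeomorphic to $Q_i^+$, by a homeomorphism which is the identity outside a compact set.

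\emph{Step 4: identifying the pieces.} Let $i$ be finite. The inclusion $L_i\cap Q_i\subset Q_i$ is a homotopy equivalence and $L_i$ is a cone, so $Q_i\cup L_i$ is contractible. Let $J$ be the trail of $L_i\cap Q_i$ under the collapse of $Q_i$ to $K_i$. Then $J\supset L_i\cap Q_i$, $\dim J\le k-1$, and $Q_i$ collapses to $K_i\cup J$. Thus $Q_i^+$ collapses to $Q_i\cup L_i$, and then to the contractible polyhedron $K_i\cup J\cup L_i$ of dimension at most $k-1$. If $k=2$, this is a tree, so $Q_i^+$ is collapsible and is a ball. If $k\ge3$, its codimension exceeds $2$, so $\partial Q_i^+$ is simply connected and $Q_i^+$ is a ball by the $h$-cobordism theorem.

Finally consider the compact cobordism $C=Q_\infty^+\setminus(\partial W\times(2,\infty))$. In case (a), it is a collar of $\partial W$ together with $0$-handles and $1$-handles which cancel in pairs. In case (b), it is a collar together with $1$-handles and equally many $2$-handles, attached along the free generators chosen in Step 1. The inclusion of $\partial W\times\{2\}$ in $C$ is then a simple homotopy equivalence. The dual handles have index at least $2k-2\ge4$, so the inclusion of the other end induces an isomorphism on $\pi_1$. By duality, $C$ is an $s$-cobordism. In both cases $C$ is a product. Therefore $Q_0'\cup\dots\cup Q_c'$ is the closed complement of a boundary collar in $W\cup(\partial W\times[0,t])$ for large $t$, and it is PL homeomorphic to $W$.
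\end{proof}

It remains to pass from balls to a function. The argument is that of Takens \cite{Takens}, and we include it to obtain the local form in Definition \ref{D:conical}.

\begin{proof}[Proof of Theorem \ref{T:function}]
Put $W_i=Q_0'\cup\dots\cup Q_i'$ and $W_{-1}=\emptyset$. We show by induction that every compatible smoothing of $W_i$ has a conical function with at most $i+1$ singular points. The case $i=c$ is the theorem.

The hypersurface $A=W_{i-1}\cap Q_i'$ is properly embedded and bicollared in $W_i$. By the Cairns-Hirsch product theorem \cite[Part I]{HM}, every smoothing of $A\times\R$ is isotopic to a product smoothing. So we may assume that $A$ is a smooth submanifold transverse to $\partial W_i$. After rounding corners, $W_{i-1}$ and $Q_i'$ inherit compatible smoothings. Then $Q_i'$ is a smooth disk, by the $h$-cobordism theorem if $k\ge3$ and by the uniqueness of smoothings of PL $4$-manifolds if $k=2$.

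Let $A^c$ be the closure of $\partial W_{i-1}\setminus A$. Form a cobordism $\Omega$ by gluing $A^c\times[-1,1]$ to $Q_i'$ along a collar $\partial A\times[-1,1]$ of $\partial A$ in the closure of $\partial Q_i'\setminus A$. Its lower end is $\partial W_{i-1}$, and $W_{i-1}\cup\Omega$ is diffeomorphic to $W_i$. By induction it suffices to find a function $f$ on $\Omega$ with one conical singular point and no other critical point, which equals $-1$ and $1$ on the two ends and is an increasing collar coordinate near each.

Let $f$ be the projection to $[-1,1]$ near $A^c\times[-1,1]$, and extend it near the two ends by collar coordinates. This defines $f$, with $df\ne0$, outside the interior of a smooth disk $D$ obtained from $Q_i'$ by pushing its faces slightly inwards and rounding the corners. The function $g=f|_{\partial D}$ has critical points only on the bottom and top faces of $D$. At these points $g$ is non-zero and has the same sign as the outward derivative of $f$.

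Identify $D$ with the unit ball and put $f_1(z)=|z|\,g(z/|z|)$, which has no critical point for $z\ne0$. Along $\partial D$, the forms $df$ and $df_1$ have the same tangential part. Where that part vanishes, their radial parts are non-zero of the same sign. So no convex combination of them vanishes. For small $\eta>0$, choose a cutoff function $\kappa(s)$ which is $0$ near $s=1$, is $1$ for $s\le1-\eta$, and satisfies $|(1-s)\kappa'(s)|\le\eta$. Since $f_1-f=O(1-|z|)$, the function $f+\kappa(|z|)(f_1-f)$ has no critical point in $1-\eta\le|z|\le1$. Extending it by $f_1$ completes the construction.
\end{proof}

%%%%%%%%%%%%%%%%%
\section{Prescribing the orthogonal geodesic chords}
\label{S:realization}
%%%%%%%%%%%%%%%%%

In this section, we turn a conical function into an embedding.

\begin{theorem}[Realization]
\label{T:realization}
If $W_M$ has a conical function with $N$ singular points, then $M$ has a smooth embedding in some $\R^n$ with exactly $N$ orthogonal geodesic chords.
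\end{theorem}

A squared length $|\iota(x)-\iota(y)|^2$ has two special features. It is built from finitely many functions of one variable, and it comes from a positive definite quadratic form. We deal with these in turn.

\begin{definition}
A function of two variables has \emph{finite rank} if it is a finite sum $\sum_ja_j(x)b_j(y)$ with $a_j$ and $b_j$ smooth.
\end{definition}

The first lemma is local. Its proof approximates by a polynomial and then homogenizes, a device borrowed from Akbulut and King \cite{AK}.

\begin{lemma}
\label{L:local}
Write $z=(x,y)\in\R^k\times\R^k$. Let $g$ be smooth and positively homogeneous of degree $0$ on $\R^{2k}\setminus\{0\}$. Suppose that $0$ is a regular value of $g$ and of its restrictions to $\{x=0\}$ and $\{y=0\}$. Then $|z|g(z)$ can be changed in an arbitrarily small neighborhood of $0$ to a smooth function which has finite rank near $0$ and has $0$ as its only critical point.
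\end{lemma}

\begin{proof}
Divide $\R^{2k}\setminus\{0\}$ into the three \emph{strata}
\[ \{x\ne0,\ y\ne0\},\qquad\{x\ne0,\ y=0\},\qquad\{x=0,\ y\ne0\}. \]
Call a function on $\R^{2k}\setminus\{0\}$ \emph{regular} if it is a smooth function of $(x,y,|x|,|y|)$ and its restriction to each stratum has no critical point. By hypothesis, $|z|g$ is regular.

Fix $\ep>0$. Let $\mu(s)$ be smooth with $\mu'>0$ for $s>0$, equal to $e^{-1/s}$ near $0$ and to $s$ for $s\ge\ep$. Put $\psi(x)=\mu(|x|)\,x/|x|$. Both $\psi$ and $|\psi|$ are smooth on $\R^k$ and vanish to infinite order at $0$. Let $\lambda:\R^k\to[0,1]$ be smooth, equal to $1$ near $0$ and supported in the $\ep$-ball. Let $\Psi$ be the composition of the two maps
\[ (x,y)\mapsto\big(x+\lambda(y)(\psi(x)-x),\,y\big),\qquad(x,y)\mapsto\big(x,\,y+\lambda(x)(\psi(y)-y)\big). \]
Then $\Psi$ is a smooth homeomorphism of $\R^{2k}$ which restricts to a diffeomorphism of each stratum. It is the identity outside $\{|x|,|y|\le\ep\}$, and it equals $(\psi(x),\psi(y))$ on an open neighborhood $O$ of $0$.

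We now change $|z|g$ in a small closed ball about $0$ inside $\Psi(O)$. Put $\|z\|=|x|+|y|$. Take a polynomial $p$, of degree at most some $m\ge1$, which is $C^1$-close to $g$ near $\{\|z\|=1\}$, and let $\gamma(z)=p(z/\|z\|)$. On a fixed annulus in our ball, $\gamma-g$ and its derivatives along the strata are as small as we wish, while the gradient of $|z|g$ along each stratum is bounded away from zero. So a fixed radial cutoff gives a regular function which equals $|z|g$ outside the annulus and $|z|\gamma$ inside it. Here $|z|\gamma$ is regular everywhere by homogeneity, so $0$ is a regular value of $\gamma$ on each stratum.

Closer to the origin, replace the factor $|z|$ by
\[ \rho(z)=\kappa(|z|)\,a\|z\|^m+(1-\kappa(|z|))\,|z|. \]
Here $\kappa$ is a non-increasing cutoff with small support, equal to $1$ near $0$, and $a>0$ is so small that $a\|z\|^m\le|z|$ on that support. Then $\rho$ is positive and has positive radial derivative. Where $\gamma\ne0$, the radial derivative of $\rho\gamma$ is non-zero. Where $\gamma=0$, its differential along the stratum is $\rho\,d\gamma\ne0$. We have obtained a regular function $H$ which near $0$ equals $a\|z\|^mp(z/\|z\|)$, a polynomial in $x,y,|x|,|y|$.

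The required function is $H\circ\Psi$. It is smooth on $O$ because $\psi$ and $|\psi|$ are smooth, and it is smooth elsewhere because there $H=|z|g$. It has no critical point other than $0$, since $H$ is regular and $\Psi$ is a diffeomorphism of each stratum. Near $0$ it is a polynomial in $\psi(x),|\psi(x)|,\psi(y),|\psi(y)|$, so it has finite rank and $0$ is a critical point.
\end{proof}

\begin{definition}
\label{D:admissible}
A symmetric function $G$ of finite rank on $M\times M$ is \emph{admissible} if it vanishes on $\Delta$ and there is $\ep_1>0$ such that, for every unit speed geodesic $\gamma$ in $M$,
\begin{equation}
\label{E:monotone}
\frac{d}{ds}G(\gamma(-s),\gamma(s))>0\qquad\text{for }0<s\le\ep_1 .
\end{equation}
\end{definition}

\begin{lemma}
\label{L:global}
If $W_M$ has a conical function $f$ with $N$ singular points, then there is an admissible function with exactly $N$ critical points on $B(M)$.
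\end{lemma}

\begin{proof}
By the uniqueness of collars, we may assume that $C-f=d^2$ near $\partial W_M$ for a constant $C$. Then $C-f$ and $d^2$ fit together to give a symmetric function on $M\times M$. At a singular point $\{x_0,y_0\}$, take a product chart $\R^k\times\R^k$ centered at $(x_0,y_0)$. By the disk theorem, after composing $f$ with a diffeomorphism supported near this point, we may assume that $f-f(0)$ is homogeneous of degree $1$ near the origin of this chart. We are free to rotate the homogeneous model. By Sard's theorem, almost every rotation makes its zero set transverse to $\{x=0\}$ and $\{y=0\}$ away from the origin.

Now apply Lemma \ref{L:local} at each singular point. We obtain a smooth symmetric function $G_1$ which equals $d^2$ near $\Delta$, has exactly $N$ critical points on $B(M)$, and has finite rank near each of them.

Using cutoffs of the form $\zeta_1(x)\zeta_2(y)$ and symmetrizing, we find two symmetric functions $R$ and $\zeta$ of finite rank, vanishing near $\Delta$, with the following properties. The function $R$ equals $G_1$ on a neighborhood $U$ of the critical points in $F(M)$. The function $\zeta$ is supported in $U$ and equals $1$ near these points. Let $P$ be the restriction to $M\times M$ of a symmetric polynomial on $\R^{n_0}\times\R^{n_0}$ which approximates $G_1-R$ in $C^2$. Subtracting $\frac12(P(x,x)+P(y,y))$, we may assume that $P$ vanishes on $\Delta$. Put $G=R+(1-\zeta)P$. Then $G$ is symmetric, has finite rank and vanishes on $\Delta$, and
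\[ G-G_1=(1-\zeta)\big(P-(G_1-R)\big). \]
This difference is as small as we wish in $C^2$, and it vanishes on a fixed neighborhood of the critical points. For small $s$, the even function $G(\gamma(-s),\gamma(s))$ is $C^2$-close to $4s^2$. So (\ref{E:monotone}) holds with an $\ep_1$ independent of the approximation. On the remaining compact region $|dG_1|$ is bounded away from zero. Hence no new critical points appear.
\end{proof}

An admissible function is the squared length for a map into a space with a possibly indefinite quadratic form. To make the form definite, we add the squared length of a map for which all pairs of points, except nearby ones, are at the same distance.

\begin{lemma}
\label{L:positive}
For every admissible $G$ there is a smooth embedding $\iota:M\to\R^n$ such that $|\iota(x)-\iota(y)|^2$ and $G$ have the same critical points on $F(M)$.
\end{lemma}

\begin{proof}
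Write $G(x,y)=\sum_{i,j=1}^qc_{ij}h_i(x)h_j(y)$ with $c_{ij}=c_{ji}$. Since $G$ vanishes on $\Delta$,
\begin{equation}
\label{E:form}
G(x,y)=-\frac12\sum_{i,j=1}^qc_{ij}\big(h_i(x)-h_i(y)\big)\big(h_j(x)-h_j(y)\big).
\end{equation}
In (\ref{E:form}) we may add constants to the $h_j$ and rescale them. So we assume that $h_j>0$ and $\sum_jh_j^2<1$, and we put $h_0=(1-\sum_{j\ge1}h_j^2)^{1/2}$.

Decrease $\ep_1$ so that $6\ep_1|\gamma''|\le1$ for all unit speed geodesics $\gamma$ of $M\subset\R^{n_0}$. Choose $\ep\in(0,\ep_1)$ so small that
\begin{itemize}
\item[(i)] $|x-y|\le2\ep$ implies $d(x,y)<2\ep_1$ for $x,y\in M$;
\item[(ii)] $|\nabla^2\log h_j|<\ep^{-4}$ on $M$ for $j=0,\dots,q$.
\end{itemize}
For $a\in\R^{n_0}$, let $\beta_a(x)=\exp(-1/(\ep^2-|x-a|^2))$ if $|x-a|<\ep$, and $\beta_a(x)=0$ otherwise. Suppose that a unit speed geodesic $\gamma:[-\ep_1,\ep_1]\to M$ meets $\{\beta_a>0\}$. Then $|\gamma-a|\le3\ep_1$, so $\tau=|\gamma-a|^2$ satisfies $\tau''=2+2\lan\gamma-a,\gamma''\ran\ge1$. Hence $\{\beta_a\circ\gamma>0\}$ is an interval, and on it
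\begin{equation}
\label{E:concave}
-(\log\beta_a\circ\gamma)''=\frac{\tau''}{(\ep^2-\tau)^2}+\frac{2(\tau')^2}{(\ep^2-\tau)^3}\ge\ep^{-4}.
\end{equation}

Let $a$ run over the lattice $\eta\Z^{n_0}$. Only finitely many $\beta_a$ are non-zero on $M$. As $\eta\to0$, the Riemann sums $\eta^{n_0}\sum_a\beta_a$ and $\eta^{n_0}\sum_a\beta_a^2$ converge in $C^2$ to positive constants. Put $\chi_a=\beta_a/(\sum_{a'}\beta_{a'}^2)^{1/2}$. For suitable constants $\lambda=\lambda(\eta)$, the function $w=\lambda\sum_a\chi_a$ tends to $1$ in $C^2(M)$. For small $\eta$, define
\[ g_j=h_j/w\quad(1\le j\le q),\qquad g_0=\Big(1-\sum_{j\ge1}g_j^2\Big)^{1/2},\qquad\phi_{aj}=\chi_a\,g_j . \]
Then $\nabla^2\log\sum_a\beta_a^2\to0$, and $g_j\to h_j$ in $C^2$ for $0\le j\le q$. By (ii) and (\ref{E:concave}), we can fix $\eta$ so small that every $\log\phi_{aj}\circ\gamma$ is concave on the interval where it is defined.

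The $\phi_{aj}$ are the components of a smooth map $\phi:M\to\R^n$ with $|\phi|=1$. Each product $\phi_{aj}(\gamma(-s))\,\phi_{aj}(\gamma(s))$ is even and log-concave in $s$, so it is non-increasing on $[0,\ep_1]$. Therefore
\[ D(x,y)=|\phi(x)-\phi(y)|^2=2-2\sum_{a,j}\phi_{aj}(x)\phi_{aj}(y) \]
is non-decreasing along $s\mapsto(\gamma(-s),\gamma(s))$ for $0\le s\le\ep_1$. By (i), $D=2$ on $\{d\ge2\ep_1\}$.

For $j\ge1$ we have $h_j=\lambda\sum_a\phi_{aj}$. So by (\ref{E:form}), $G(x,y)=\mathcal Q(\phi(x)-\phi(y))$ for a quadratic form $\mathcal Q$ on $\R^n$. For small $\delta>0$ there is an invertible matrix $T$ with $|T\xi|^2=|\xi|^2+\delta\mathcal Q(\xi)$. The map $\iota=T\phi$ satisfies
\[ |\iota(x)-\iota(y)|^2=D(x,y)+\delta G(x,y). \]
On $\{0<d\le2\ep_1\}$, both $G$ and $D+\delta G$ are positive and have no critical point, by (\ref{E:monotone}). On $\{d>2\ep_1\}$, we have $\phi(x)\neq\phi(y)$ and $D+\delta G=2+\delta G$. So $\iota$ is injective and the critical points agree.

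Finally, if $(\phi\circ\gamma)'(0)=0$, then the strict concavity given by (ii) and (\ref{E:concave}) forces $(\phi_{aj}\circ\gamma)''(0)<0$ whenever $\phi_{aj}(\gamma(0))>0$. This would give $(|\phi\circ\gamma|^2)''(0)<0$, contrary to $|\phi|=1$. Hence $\iota$ is an immersion.
\end{proof}

Theorem \ref{T:realization} follows from Lemmas \ref{L:global} and \ref{L:positive}.

%%%%%%%%%%%%%%%%%
\section{The least number of orthogonal geodesic chords}
\label{S:least}
%%%%%%%%%%%%%%%%%

In this section, we combine the preceding results and compute examples. We need two observations.

First, suppose that $M$ is simply connected and $k\ge3$. Then $F(M)$ is simply connected by general position, so $\pi_1(W_M)=\Z_2$. Since $SM$ is connected,
\begin{equation}
\label{E:onto}
\pi_1(\partial W_M)\to\pi_1(W_M)\quad\text{is onto.}
\end{equation}

Second, a closed orientable $3$-manifold with non-trivial finite fundamental group $\pi$ is essential over $\Z_p$ for any prime $p$ dividing $|\pi|$. Indeed, its fundamental class generates $H_3(\pi;\Z)\cong\Z/|\pi|$.

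\begin{proof}[Proof of Theorem \ref{T:main}]
Let $c=\cat B(M)$. By Lemma \ref{L:LS} and Theorem \ref{T:cup}, we have $k\le c\le2k-1$ and $\nu(M)\ge c+1$. If $c\ge k+1$, then $k\ge2$, and Theorems \ref{T:function} (a) and \ref{T:realization} give $\nu(M)\le c+1$.

Suppose that $c=k$. Then $\cl(M)=1$ by Theorem \ref{T:cup}. If $k\le2$, then $M$ is $S^1$ or $S^2$ and Example \ref{ex:ellipsoid} applies. If $k\ge3$ and $M$ is simply connected, then $\nu(M)\le k+1$ by (\ref{E:onto}) and Theorems \ref{T:function} (b) and \ref{T:realization}.

In the remaining case, Lemma \ref{L:cl1} gives (2) and (3) and shows that $k$ is odd. Also $M$ is orientable, since $\pi_1(M)$ has odd order. The second observation and Proposition \ref{P:essential} then exclude $k=3$, so (1) holds. Applying Theorem \ref{T:function} (a) with $k+1$ in place of $c$, and then Theorem \ref{T:realization}, we get $\nu(M)\le k+2$.
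\end{proof}

\begin{proof}[Proof of Corollary \ref{C:values}]
The bound $\nu(M)\le2k$ follows from Theorem \ref{T:main} and Lemma \ref{L:LS}.

(a) This is Proposition \ref{P:essential}. A closed connected surface other than $S^2$ is aspherical or is $\RP^2$, so it is essential over $\Z_2$.

(b) The space $B(M)$ is homeomorphic to $B(S^k)$, which has category $k$ by Example \ref{ex:ellipsoid} and Theorem \ref{T:cup}.

(c) Theorem \ref{T:cup} gives $\cat B(M)\ge a+b+1$, and we prove the reverse inequality. Let $a\le b$, and embed $M$ as a product of unit spheres. Then $-\ell^2$ is a Morse-Bott function on $B(M)$ with compact sublevel sets below $0$. Its minimum set is $P=(S^a\times S^b)/\{\pm1\}$. The other critical manifolds are $S^a\times\RP^b$, of index $a$, and $\RP^a\times S^b$, of index $b$, and they lie on a common level. So $B(M)$ is homotopy equivalent to $P$ with two disk bundles attached to it, and we may take the attaching maps to be cellular.

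The space $P$ is an $S^b$-bundle over $\RP^a$ with the section $[x]\mapsto[x,x]$. Use the standard cells of the projective spaces and two cells for each sphere. This gives the following cells, listed as (dimension, stage), with $0\le i\le a$ and $0\le j\le b$:
\[ \begin{array}{lll}
P: & (i,\ i), & (b+i,\ i+1);\\
S^a\times\RP^b: & (a+j,\ a+j), & (2a+j,\ a+j+1);\\
\RP^a\times S^b: & (b+i,\ b+i), & (2b+i,\ b+i+1).
\end{array} \]
We claim that each cell is attached only to cells of lower stage. In the first column this holds because no stage exceeds the dimension of its cell. Within each row it holds by construction. It remains to consider a cell in the second column of one of the last two rows and its attachment to $P$. Such a cell has stage at least $a+1$, and it has dimension $2a$ if equality holds. The only cell of $P$ with stage above $a$ has stage $a+1$ and dimension $a+b\ge2a$. This proves the claim, and (C1) gives $\cat B(M)\le a+b+1$.

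(d) Here $k=2m$. Let $x$ generate $H^2(\CP^m;\Z_2)$. Since $m$ is a power of $2$, we have $\bar w=(1+x)^{-m-1}=(1+x)^{m-1}$. So $\bar w_{2m-2}\,x\ne0$, and Theorem \ref{T:cup} gives $\cat B(M)\ge2k-2$. By (\ref{E:onto}), $H_1(W_M,\partial W_M)$ vanishes for all local coefficients, and by duality so does $H^{2k-1}(W_M)$. Hence $\cat B(M)\ne2k-1$ by (C3).

(e) Suppose that $M$ is not a connected sum of copies of $S^1\times S^2$. By the prime decomposition and the Poincar\'e conjecture, $M$ has a summand which is aspherical or has non-trivial finite fundamental group. That summand is essential over some field. Since $M$ maps to it with degree one, so is $M$, and $\nu(M)=6$ by (a).

Now let $M$ be a connected sum of copies of $S^1\times S^2$. Then $\cat B(M)\ge4$ by Theorem \ref{T:cup}. By (C3), it remains to show that every class in $H^5(\Gamma)$, where $\Gamma=\pi_1(B(M))$, pulls back to zero on $B(M)$, for all local coefficients. Let $e$ be the twisted Euler class, of degree $1$, of the line bundle $L$ associated with the index two subgroup $\pi_1(F(M))$. This subgroup is a product of two free groups, so its cohomology vanishes above degree $2$. By the Gysin sequence, every class in $H^5(\Gamma)$ has the form $e^3y$ with $y$ of degree $2$.

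Realize $M$ as $\{(z,s)\in\R^3\times\R:s^2=h(z)\}$, where $0$ is a regular value of $h$ and $\{h\ge0\}$ is a handlebody. The difference of the $z$-coordinates of two points is a section of $L\oplus L\oplus L$ over $B(M)$. Its zero set $\Phi$ is a submanifold diffeomorphic to $\{h>0\}$, so it has the homotopy type of a graph. Thus $e^3$ vanishes on $B(M)\setminus\Phi$ and $y$ vanishes on a tubular neighborhood of $\Phi$. Hence $e^3y=0$ on $B(M)$, so $\cat B(M)=4$ and $\nu(M)=5$.
\end{proof}

\end{document}
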